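\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,lmodern}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbf K}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Massive Scalar Fields across the Bang Surface]
{A Short Proof of the Propagation of Massive Scalar Fields across the Bang Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a single short proof of the theorems of A.~Bachelot on the transmission of linear and
cubic Klein-Gordon fields between two aeons. When the time derivative of the field is replaced
by a quasi-derivative, the two aeons and their transmission conditions become one regular
Cauchy problem. It is solved by one energy estimate and one contraction.
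\end{abstract}

\maketitle

\section{Introduction}

This note concerns the passage of a massive scalar field from one aeon to the next in a
pre-Big Bang cosmology. In the Conformal Cyclic Cosmology of Penrose \cite{ccc}, as in the
singular bouncing models \cite{brandenberger}, a regular spacetime $(\mathcal M,g)$ of
dimension $n+1$ is cut in two by a Cauchy hypersurface, the \emph{bang surface}. On either
side the physical metric is $\Omega^2g$, and $\Omega$ may vanish or blow up on that surface.
We take $g=d\tau^2-\gamma$ static, with the bang surface at $\tau=0$, and we let $\Omega$ and
the mass $m$ depend on $\tau$. In each aeon the field obeys
\begin{equation}\label{kg}
 \left[\Box_{\Omega^2g}+\xi R_{\Omega^2g}+m^2\right]u=f-\kappa|u|^2u,
 \qquad \xi:=\frac{n-1}{4n},
\end{equation}
where $\kappa=0$, or else $\kappa>0$ and $n=3$. Put
\begin{equation}\label{liou}
 \varphi:=\Omega^{\frac{n-1}2}u,\qquad F:=\Omega^{\frac{n+3}2}f,\qquad q:=m^2\Omega^2 .
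\end{equation}
By conformal covariance, with the curvature conventions of \cite{B}, equation \eqref{kg} is
equivalent to
\begin{equation}\label{KG}
 \varphi''-\Delta\varphi+(\xi R_\gamma+q)\varphi=F-\kappa|\varphi|^2\varphi,
 \qquad \tau\neq0,
\end{equation}
where the prime denotes $\partial_\tau$.

If $q$ is integrable, \eqref{KG} can be solved straight through $\tau=0$. This is a severe
restriction for a de Sitter-like aeon, where $|\Omega|$ grows like $|\tau|^{-1}$. The main
results of Bachelot \cite{B}, his Theorem 4.4 for free fields and Theorem 5.3 for
self-interacting fields, require only
\begin{equation}\label{slow}
 \int |\tau|\,q(\tau)\,d\tau<\infty .
\end{equation}
Following \cite{delsanto} and \cite{RIP}, he uses an integrable solution, near $\tau=0$, of
the Riccati equation
\begin{equation}\label{riccati}
 A'-A^2=q .
\end{equation}
He shows that matching the limits of $\varphi$ and $\varphi'+A\varphi$ at $\tau=0$ determines
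the field in the second aeon, and that the resulting map between Cauchy data is a
homeomorphism. His proof, the only one we know, first solves the Cauchy problem in each aeon
by local existence and continuation. It then passes to a damped wave equation for
$\varphi\exp\int A$, constructs the traces at $\tau=0$, solves a second Cauchy problem from
these traces, and glues the pieces. All this is done once for the linear equation and again
for the cubic one.

We prove both results together, as Theorem \ref{main}. The idea is to keep $\varphi$ and to
take the quantity to be matched, $p:=\varphi'+A\varphi$, as the second unknown. For any
$A$ of class $C^1$ away from $0$ we have $p'=\varphi''+Ap+(A'-A^2)\varphi$, so \eqref{KG}
is equivalent to
\begin{equation}\label{sys}
 \left\{
 \begin{aligned}
  \varphi'&=p-A\varphi,\\
  p'&=(\Delta-1)\varphi+Ap-W\varphi-\kappa|\varphi|^2\varphi+F,
 \end{aligned}\right.
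\end{equation}
with
\begin{equation}\label{W}
 W:=\xi R_\gamma-1+q+A^2-A' .
\end{equation}
If \eqref{riccati} holds near $0$, then $W$ is bounded, and the transmission conditions say
exactly that $(\varphi,p)$ is continuous. The whole problem is therefore a single Cauchy
problem with integrable coefficients. There are no traces to construct and no solutions to
glue. The cubic term is also left unchanged, so the usual energy applies on the whole time
interval.

The tools are classical. The unknown $p$ is a \emph{quasi-derivative}, the device used by
Atkinson, Everitt and Zettl \cite{AEZ} to regularize Sturm-Liouville equations with an
interior singularity; see also \cite{SS}, \cite{GM}. Proposition \ref{cauchy} follows the
method of Segal \cite{segal}, with the weighted norm of Bielecki \cite{bielecki}. Lemma
\ref{ric}, which replaces the monotone iteration used in \cite{B} to produce $A$, is a
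standard non-oscillation argument; compare \cite{hille}. The use of \eqref{riccati} and the
transmission conditions come from \cite{B}, where the damped equation is also solved across
$\tau=0$ in the course of proving Theorem 5.3. Our contribution is to make \eqref{sys} carry
the entire proof. No result of \cite{B} is used. As in that paper, the geometry is prescribed
and the Einstein equations play no role.

\section{Geometrical and Functional Setting}

Let $(\KK,\gamma)$ be a smooth complete Riemannian manifold of dimension $n\geq1$ with
bounded scalar curvature $R_\gamma$. Given $\tau_-<0<\tau_+$, we set
\[
 I:=[\tau_-,\tau_+],\qquad \mathcal M:=I\times\KK,\qquad
 I^*:=I\setminus\{0\},\qquad I_h^*:=[-h,h]\setminus\{0\},
\]
where $0<h\leq\min(-\tau_-,\tau_+)$. The two aeons are the two halves of $I^*\times\KK$.
Thus one function on $I^*$ stands for a pair of functions, written with a hat and a check in
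\cite{B}. We assume that $m\in C^0(I^*)$ and $\Omega\in C^2(I^*)$ are real and that $\Omega$
does not vanish. Where $\Omega<0$, a determination of $\Omega^{1/2}$ is fixed.

The Laplacian $\Delta$ of $\KK$ is essentially selfadjoint on $C_0^\infty(\KK)$
\cite{strichartz}. We put $\Lambda:=(1-\Delta)^{1/2}$ and denote by $H^s$ the associated
Sobolev scale, with norm $\|\Lambda^sv\|_{L^2}$. We treat two cases at once:
\begin{itemize}
\item[(L)] $\kappa=0$, $n\geq1$ and $s\in[0,1]$;
\item[(N)] $\kappa>0$, $n=3$, $s=1$, and $\KK$ has bounded geometry.
\end{itemize}
In both cases $H^s\subset L^2\subset H^{s-1}$, with embeddings of norm at most $1$. In case
(L), all terms containing $\kappa$ are to be omitted. In case (N), bounded geometry serves
only to give the Sobolev embedding $H^1\subset L^6$ \cite{hebey}. By H\"older's inequality,
$N(v):=|v|^2v$ then satisfies
\begin{equation}\label{cubic}
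 \|N(v)-N(w)\|_{L^2}\leq C\left(\|v\|_{H^1}^2+\|w\|_{H^1}^2\right)\|v-w\|_{H^1}.
\end{equation}

Our phase space is the Hilbert space $X:=H^s\times H^{s-1}$, with norm $\|\cdot\|$. By the
spectral theorem,
\[
 T(\tau):=\begin{pmatrix}\cos\tau\Lambda&\Lambda^{-1}\sin\tau\Lambda\\
 -\Lambda\sin\tau\Lambda&\cos\tau\Lambda\end{pmatrix}
\]
is a strongly continuous unitary group on $X$ and on $Y:=H^{s-1}\times H^{s-2}$. Its
generator in $Y$ is $\LL(\varphi,p):=(p,-\Lambda^2\varphi)$, with domain $X$.

Equations are understood in the sense of distributions. Since $C_0^\infty(\KK)$ is dense in
$H^2$, the system \eqref{sys} may equally be read as an identity between $Y$-valued
distributions of $\tau$. We use Duhamel's formula in the following form \cite{ball}. If $J$
is an interval, $U\in C^0(J;X)$ and $b\in L^1(J;X)$, then
\begin{equation}\label{duhamel}
 U'=\LL U+b\quad\Longleftrightarrow\quad
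 T(-\tau)U(\tau)-\int^\tau T(-\sigma)b(\sigma)\,d\sigma\ \text{ is constant on }J .
\end{equation}
This is the product rule applied to $\langle U(\tau),T(\tau)V\rangle_Y$, $V\in X$.

\section{Scalar Fields on the Bridging Spacetime}

We solve \eqref{sys} on all of $I$, for general integrable coefficients.

\begin{Proposition}\label{cauchy}
Assume {\rm(L)} or {\rm(N)}. Let $A\in C^0(I^*)\cap L^1(I)$ be real, and let
$W\in L^1(I;L^\infty(\KK))$ and $F\in L^1(I;H^{s-1})$. For any $\tau_0\in I$ and $U_0\in X$,
exactly one $U=(\varphi,p)\in C^0(I;X)$ with $U(\tau_0)=U_0$ solves \eqref{sys} for
$\tau\neq0$. It solves \eqref{sys} across $\tau=0$ as well, and the map
$U_0\mapsto U\in C^0(I;X)$ is Lipschitz on bounded sets.
\end{Proposition}

\begin{proof}
The system reads $U'=\LL U+B(\tau,U)$, where
\[
 B(\tau,U):=\bigl(-A\varphi,\ Ap-W\varphi-\kappa N(\varphi)+F\bigr).
\]
We have $B(\cdot,0)\in L^1(I;X)$. By \eqref{cubic}, $B(\tau,\cdot)$ is Lipschitz on the ball
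of radius $r$ in $X$, with the integrable constant
\[
 \ell_r(\tau):=|A(\tau)|+\|W(\tau)\|_{L^\infty}+2C\kappa r^2 .
\]
So $b:=B(\cdot,U)$ is integrable whenever $U\in C^0(I;X)$. The function in \eqref{duhamel}
is then continuous, and if it is constant on each side of $0$, it is constant. Hence the
Cauchy problem, whether or not the equation is imposed across $0$, is equivalent to
\begin{equation}\label{int}
 U(\tau)=T(\tau-\tau_0)U_0+\int_{\tau_0}^\tau T(\tau-\sigma)B(\sigma,U(\sigma))\,d\sigma .
\end{equation}

\emph{The energy estimate.} Let $U$ be a continuous solution of \eqref{int} on a compact
interval $J$ with $\tau_0\in J\subset I$, and put
\[
 E:=1+\tfrac12\|U\|^2+\tfrac\kappa4\|\varphi\|_{L^4}^4 .
\]
The function $T(-\tau)U(\tau)$ is a primitive of $T(-\tau)b(\tau)$, and $T$ is unitary.
Thus $\frac12\|U\|^2$ is absolutely continuous, with derivative $\Re\langle U,b\rangle_X$.
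In case (N), the convexity of $z\mapsto|z|^4$ gives, for $v,w\in H^1$,
\[
 \Re\langle N(v),w-v\rangle_{L^2}\leq\tfrac14\|w\|_{L^4}^4-\tfrac14\|v\|_{L^4}^4
 \leq\Re\langle N(w),w-v\rangle_{L^2}.
\]
Now $N(\varphi)$ is continuous in $L^2$, and $\varphi$ is $C^1$ in $L^2$ away from $0$. So
the continuous function $\frac14\|\varphi\|_{L^4}^4$ has, for $\tau\neq0$, the continuous and
integrable derivative $\Re\langle N(\varphi),p-A\varphi\rangle_{L^2}$. Therefore $E$ is
absolutely continuous. The two terms $\kappa\Re\langle N(\varphi),p\rangle_{L^2}$ cancel,
leaving
\begin{equation}\label{energy}
 E'=A\left(\|p\|_{H^{s-1}}^2-\|\varphi\|_{H^s}^2-\kappa\|\varphi\|_{L^4}^4\right)
 +\Re\langle p,F-W\varphi\rangle_{H^{s-1}} .
\end{equation}
Hence $|E'|\leq kE$ with $k:=4|A|+\|W\|_{L^\infty}+\|F\|_{H^{s-1}}\in L^1(I)$, and
$E\leq E(\tau_0)\exp\int_Ik$. Consequently, for each $\rho>0$ there is $r>\rho$, independent
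of $J$, such that
\begin{equation}\label{bound}
 \|U_0\|\leq\rho\quad\Longrightarrow\quad\|U(\tau)\|<r\ \text{ for all }\tau\in J .
\end{equation}

\emph{The contraction.} Fix such $\rho$ and $r$, and let $\|U_0\|\leq\rho$. The projection
$P$ of $X$ onto the closed ball of radius $r$ is $1$-Lipschitz. Let $\mathcal F(U)$ be the
right side of \eqref{int} with $B(\sigma,PU(\sigma))$ in place of $B(\sigma,U(\sigma))$.
Give $C^0(I;X)$ the equivalent norm
\[
 \|U\|_*:=\sup_{\tau\in I}e^{-2\theta(\tau)}\|U(\tau)\|,\qquad
 \theta(\tau):=\Bigl|\int_{\tau_0}^\tau\ell_r\Bigr| .
\]
Since $\bigl|\int_{\tau_0}^\tau\ell_re^{2\theta}\bigr|\leq\frac12e^{2\theta(\tau)}$, we have
$\|\mathcal F(U)-\mathcal F(V)\|_*\leq\frac12\|U-V\|_*$. So $\mathcal F$ has a unique fixed
point $U$. If $\|U\|$ reached the value $r$, then $U$ would solve \eqref{int} between
$\tau_0$ and the nearest such time, contradicting \eqref{bound}. Thus $PU=U$, and $U$ solves
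\eqref{int} on $I$. Conversely, by \eqref{bound}, any solution of \eqref{int} is a fixed
point of $\mathcal F$, which proves uniqueness. Finally, two solutions with data $U_0,V_0$
of norm at most $\rho$ satisfy $\|U-V\|_*\leq\|U_0-V_0\|+\frac12\|U-V\|_*$, which is the
Lipschitz bound.
\end{proof}

\section{Crossing the Bang Surface for a Slowly Decaying Mass}

We first check that the function $A$ in the transmission conditions exists.

\begin{Lemma}\label{ric}
If \eqref{slow} holds, then for some $h>0$ equation \eqref{riccati} has a real solution
$A\in C^1\cap L^1(I_h^*)$.
\end{Lemma}

\begin{proof}
By the symmetry $(A(\tau),q(\tau))\mapsto(-A(-\tau),q(-\tau))$, it suffices to work on
$(0,h]$. Choose $h$ with $\int_0^h\sigma q\,d\sigma\leq\frac12$, and let $a$ solve the linear
equation $a''+qa=0$ on $(0,h]$ with $a(h)=1$, $a'(h)=0$. Then
\[
 a'(\tau)=\int_\tau^hqa\,d\sigma,\qquad a(\tau)=1-\int_\tau^h(\sigma-\tau)qa\,d\sigma .
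\]
On any interval $[\tau,h]$ where $a\geq0$, we get in turn $a'\geq0$, $a\leq1$ and
$a\geq\frac12$. So $a$ never vanishes and these bounds hold on $(0,h]$. The function
$A:=-a'/a$ solves \eqref{riccati}, and $\int_0^h|A|=\int_0^h(\log a)'\leq\log2$.
\end{proof}

We can now state the main result. Case (L) is Theorem 4.4 of \cite{B}, and case (N) with
$f=0$ is its Theorem 5.3. The notation is that of \eqref{liou}.

\begin{Theorem}\label{main}
Assume {\rm(L)} or {\rm(N)}, together with \eqref{slow} and $F\in L^1(I;H^{s-1})$. Let
$A\in C^1\cap L^1(I_h^*)$ be any real solution of \eqref{riccati}. Then for each
$(u_0,u_1)\in X$, equation \eqref{kg} has a unique solution
$u\in C^0(I^*;H^s)\cap C^1(I^*;H^{s-1})$ in the two aeons such that
\[
 u(\tau_-)=u_0,\qquad u'(\tau_-)=u_1,
\]
and such that the following limits exist and agree:
\begin{equation}\label{trans}
 \lim_{\tau\to0^-}(\varphi,\ \varphi'+A\varphi)=\lim_{\tau\to0^+}(\varphi,\ \varphi'+A\varphi)
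 \quad\text{in }H^s\times H^{s-1}.
\end{equation}
With $\mu(\tau):=\exp\int_0^\tau A$, the function $\psi:=\mu\varphi$ belongs to
$C^0([-h,h];H^s)\cap C^1([-h,h];H^{s-1})$ and satisfies
\begin{equation}\label{damped}
 \psi''-\Delta\psi+\xi R_\gamma\psi-2A\psi'=\mu F-\kappa\mu^{-2}|\psi|^2\psi
 \quad\text{in }(-h,h)\times\KK .
\end{equation}
The map $\mathfrak S:(u_0,u_1)\mapsto(u(\tau_+),u'(\tau_+))$ is a bijection of $X$, and both
$\mathfrak S$ and $\mathfrak S^{-1}$ are Lipschitz on bounded sets. In case {\rm(L)},
$\mathfrak S$ is an affine homeomorphism, which is linear when $f=0$.
\end{Theorem}

\begin{proof}
Extend $A$ in any way to a real function in $C^1(I^*)$. Then $q+A^2-A'$ is continuous on
$I^*$ and vanishes on $I_h^*$. So the function $W$ in \eqref{W} is bounded, and Proposition
\ref{cauchy} applies.

Put $U:=(\varphi,\varphi'+A\varphi)$. By the computation leading to \eqref{sys}, the
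solutions $u$ of \eqref{kg} in the stated class correspond one-to-one to the solutions
$U\in C^0(I^*;X)$ of \eqref{sys} for $\tau\neq0$. Condition \eqref{trans} means that $U$
extends to an element of $C^0(I;X)$. Moreover, with $\omega:=\Omega^{(n-1)/2}$,
\[
 U(\tau_\pm)=M_\pm\begin{pmatrix}u\\u'\end{pmatrix}(\tau_\pm),\qquad
 M_\pm:=\begin{pmatrix}\omega&0\\ \omega'+A\omega&\omega\end{pmatrix}(\tau_\pm),
\]
and $M_\pm$ are linear automorphisms of $X$. Existence and uniqueness are therefore
Proposition \ref{cauchy} with $\tau_0=\tau_-$. The same proposition with $\tau_0=\tau_+$
gives the inverse of $U(\tau_-)\mapsto U(\tau_+)$, and both maps are Lipschitz on bounded
sets. This proves the claims on $\mathfrak S$, since in case (L) the system is linear up to
the source $F$.

Finally, \eqref{sys} holds across $0$, so $U$ is absolutely continuous on $I$ with values in
$Y$. As $\mu'=A\mu$, the first line of \eqref{sys} gives $\psi'=\mu p$, which is continuous
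in $H^{s-1}$. Then $\psi''=\mu(p'+Ap)$, and the second line, in which $W=\xi R_\gamma-1$ on
$I_h^*$, is \eqref{damped}.
\end{proof}

\begin{Remark}
In \cite[Theorem 5.3]{B} the map $\mathfrak S$ is called bi-Lipschitz, and the constants
obtained there depend on the size of the data, as ours do. This dependence cannot be removed.
Take $\KK$ a flat $3$-torus, $\Omega=1$ and $m=A=f=0$, and let $y$ be the periodic solution of
$y''+\kappa y^3=0$ with $y(0)=1$, $y'(0)=0$. The field $u=\lambda y(\lambda(\tau-\tau_-))$
has data $(\lambda,0)$, but $u'(\tau_+)=\lambda^2y'(\lambda(\tau_+-\tau_-))$ is not
$O(\lambda)$ as $\lambda\to\infty$.
\end{Remark}

\begin{Remark}
The existence of the traces in one aeon, which is a step of the proof in \cite{B}, is here a
consequence. The uniqueness argument of Proposition \ref{cauchy} works on any compact
subinterval. So every solution in one aeon is the restriction of a global one, and the
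corresponding limit in \eqref{trans} exists. Taking $\tau_0=0$ shows that this limit can be
prescribed freely.
\end{Remark}

Except for \eqref{damped}, the Riccati equation entered only through the condition
$W\in L^1(I;L^\infty)$. In particular, $A=0$ is allowed when $q\in L^1(I;L^\infty)$. Since
\eqref{sys} contains no spatial derivative of $A$, one can also treat some non-integrable
masses that vary in space.

\begin{Example}
Let $s=1$ and $q=c(x)/|\tau|$, where $c$ is real, bounded and Lipschitz on $\KK$. For
$A:=\operatorname{sgn}(\tau)\,c(x)\log|\tau|$ we have $A'=q$, so
$W=\xi R_\gamma-1+c^2\log^2|\tau|$ lies in $L^1(I;L^\infty)$. Multiplication by $A(\tau)$ has
norm at most $C'\bigl|\log|\tau|\bigr|$ on $H^1$, $L^2$ and $L^4$. The proof of Proposition
\ref{cauchy} goes through with this bound in place of $|A|$, and with $A$ kept inside the
integrals in \eqref{energy}. Hence the Cauchy problem for \eqref{KG}, with the transmission
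conditions \eqref{trans} for this explicit $A$, is globally well posed in $H^1\times L^2$.
\end{Example}

\end{document}
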